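\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\eps{\varepsilon}
\def\bu{{\bf u}}\def\bp{{\bf p}}\def\bk{{\bf k}}\def\bx{{\bf x}}
\def\bK{{\bf K}}\def\ba{{\bf a}}\def\Sym{{\sf S}}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{Newtonian $n$-body motion in unconstrained quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Newtonian mechanics with a $-g/r$ potential has been proposed as a classical approximation of unconstrained quantum field theory (UQFT), by arguments that are first order in time or conditional. Here the correspondence is proved for a new UQFT. For each $g\neq0$, vacuum expectation values are constructed that are Poincar\'e invariant, local, positive on positive energy labels, and satisfy cluster decomposition. For any number of particles and any finite collision-free interval, Gaussian states follow Newtonian orbits of size $r$ with likelihood $1-O(r^{-1/2})$, and follow no other trajectories. The construction leaves the mass shells. This is shown to be necessary: on the mass shells, packets that change their kinetic energy have exponentially small likelihoods or negligible norms.

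\section{Introduction}

Schr\"odinger and Ehrenfest [\ref{schr},\ref{ehr}] related classical and quantum mechanics through states: a concentrated packet moves, for a while, like a classical particle. Such a correspondence can be stated without position or field operators, and Johnson [\ref{J16}] adopted it for unconstrained quantum field theory (UQFT). A UQFT [\ref{J12},\ref{J15}] is described by vacuum expectation values (VEV), as in Wightman's theory. Positivity and the spectral condition, however, are required only on a subalgebra of positive energy test functions.

The proposal of [\ref{J16}], which develops [\ref{J14}], is that Gaussian packets in a scalar UQFT obey Newton's equations for a $-g/r$ potential. These papers contain the strongest statements of this kind known to me. Their basic argument is first order in time. For longer intervals, [\ref{J16}] relies on a conditionally verified ``coplanar propagation bound'', or on packet widths selected to produce Newton's equations. No bound on the likelihood over a full orbit is established. A reduction of UQFT to ordinary quantum mechanics is left open in [\ref{J14}].

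This note proves the correspondence, with error bounds, for every number of particles and any fixed number of revolutions. It also proves the reduction to the $n$-body Schr\"odinger equation for Gaussian states, and exhibits the Balmer series in the mass spectrum. These results require new VEV. It is shown that VEV confined to the mass shells, such as those of [\ref{J16}], cannot produce generic Newtonian motion.

Several ingredients are known. The propagation of Gaussian packets in ordinary quantum mechanics is due to Hepp, Heller and Hagedorn [\ref{hepp},\ref{heller},\ref{hag}]. Bakamjian and Thomas [\ref{BT}] introduced interaction through the mass operator, but their construction fails to cluster for three or more particles [\ref{KP11}]. Sokolov, and Coester and Polyzou, repaired this for short range forces with a recursion of unitary transformations [\ref{sok},\ref{CP}]. Their models have no local VEV. Samad and Polyzou [\ref{SP}] obtain positivity and clustering from connected kernels, without locality or a dynamical principle. Albeverio and Gottschalk [\ref{AG}] approximate prescribed scattering with local VEV of indefinite metric. The use of symmetrization to obtain locality is Johnson's [\ref{J12}]. The new device here is a recursion that switches on the $n$-body dynamics only in a window of total mass and spin. The window contains large Newtonian orbits and excludes widely separated clusters.

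\subsection{Notation}

Units are $\hbar=c=m=1$, so lengths are in Compton wavelengths. Write $x=(t,\bx)$, $p=(E,\bp)$, $px=Et-\bp\cdot\bx$ and $\omega(\bp)=\sqrt{1+\bp^2}$. The Fourier transform is $\tilde f(p)=(2\pi)^{-2}\int dx\,e^{ipx}f(x)$. Its sign is opposite to that of [\ref{J16}], so that translations are $U(a)=e^{iPa}$ and states evolve by $e^{-iHt}$. Schwartz norms are $\|\tilde f\|_r=\max_{|\alpha|\le r}\sup(1+|p|)^r|\partial^\alpha\tilde f|$. The projection onto permutation symmetric functions is $\Sym$.

${\cal A}$ is the algebra of terminating sequences $\underline f=(f_0,f_1,\ldots)$ of Schwartz functions on ${\bf R}^{4n}$. Its product $\times$ is the tensor product, and $f_n^*(x_1,\ldots,x_n)=\overline{f_n(x_n,\ldots,x_1)}$. The subalgebra ${\cal B}$ consists of the sequences for which $\tilde f_n$ vanishes whenever some $p_j$ is in the closed backward cone. The axioms for a functional $\underline W=(1,W_1,W_2,\ldots)$ are:
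\begin{enumerate}
\item[A1.] Each $W_n$ is a tempered distribution.
\item[A2.] $\underline W$ is invariant under proper orthochronous Poincar\'e transformations.
\item[A3.] For $\underline f,\underline f'\in{\cal B}$, only positive energies contribute to $\underline W(\underline f^*\times\underline f')$.
\item[A4.] $W_n$ is symmetric under exchange of adjacent spacelike separated arguments.
\item[A5.] $\underline W(\underline f^*\times\underline f)\ge0$ for $\underline f\in{\cal B}$.
\item[A6.] For $\underline f,\underline f'\in{\cal A}$ and spacelike $a$, $\underline W(\underline f\times(\lambda a,1)\underline f')\to\underline W(\underline f)\underline W(\underline f')$ as $\lambda\to\infty$.
\end{enumerate}
The Hilbert space ${\cal H}$ is the completion of ${\cal B}$ modulo null vectors. A1--A5 are the axioms of [\ref{J15}], and A6 is cluster decomposition. The algebras of [\ref{J15}] are adapted to VEV supported on the mass shells: they admit sharp times, and ${\cal B}$ is defined by zeros on the negative shell. For such VEV the two choices give the same Hilbert space, because in both cases the restrictions to the positive shells exhaust ${\cal S}({\bf R}^{3n})$.

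\subsection{Packet states and Kepler scaling}

Let $X_n=\{\xi\in{\bf R}^{3n}:\sum_j\xi_j=0\}$ with its Euclidean measure, and
\[V(\xi)=-g\sum_{j<l}\frac1{|\xi_j-\xi_l|},\qquad H_S=-\tfrac12\Delta+V\quad\mbox{on }L^2({\bf R}^{3n}).\]
If $\xi(\tau)$ solves Newton's equation $\ddot\xi=-\nabla V(\xi)$, then so does $t\mapsto\eps^{-2}\xi(\eps^3t)$, with the same $g$. These orbits have size $r\sim\eps^{-2}$, speed $\sim\eps$ and period $\sim\eps^{-3}$. Thus $\eps\to0$ is both a nonrelativistic and a classical limit, taken within one fixed theory.

A {\em datum} $z=(\xi,v,Z)$ consists of $\xi,v\in X_n$, with the $\xi_j$ distinct, and a complex symmetric $3n\times3n$ matrix $Z$. It is required that ${\rm Im}\,Z>0$ and that $Z$ be block diagonal for the splitting $X_n\oplus X_n^\perp$. The packet $\varphi_z$ is the unit vector in $L^2({\bf R}^{3n})$ proportional to
\[\exp\frac i\eps\Big(v\cdot(y-\xi)+\tfrac12(y-\xi)\cdot Z(y-\xi)\Big),\qquad y=\eps^2\bx.\]
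With $q=\bp/\eps$, its spatial Fourier transform is
\begin{equation}\label{phat}\hat\varphi_z(\bp)=C_z\,\eps^{-9n/4}\exp\Big(-\frac i{2\eps}(q-v)\cdot Z^{-1}(q-v)-\frac i\eps\,q\cdot\xi\Big),\end{equation}
where $|C_z|$ is independent of $\eps$. For $Z=i/2\ell^2$ this is a product of the minimum packets of [\ref{J16}], with width $L_0=\ell\eps^{-3/2}$. The nonrelativistic particle bounds of [\ref{J16}] hold for small $\eps$ and times $O(\eps^{-3})$.

Fix smooth functions $\beta,\zeta$ with values in $[0,1]$. Let $\beta(E)=0$ for $E\le0$ and $\beta(E)=1$ for $E\ge\frac12$. Let $\zeta$ be supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. With $P=\sum_jp_j$, define the label $s_z$ by
\begin{equation}\label{label}\tilde s_z=\zeta\big(\eps^{-3/2}(P^2-n^2)\big)\prod_j\beta(E_j)\;\hat\varphi_z(\bp).\end{equation}
On its support $0\le E_j\le C(1+|\bp|)$, so $s_z\in{\cal B}$. On the positive shells the cutoffs equal $1$ except in the far tail of the Gaussian. Off the shells they spread the label over a time $\sim\eps^{-3/2}$, a vanishing fraction of a period. Let $|z\rangle\in{\cal H}$ be the unit vector labeled by $s_z$, and let $\psi_z=\Sym\varphi_z/\|\Sym\varphi_z\|$.

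A collision-free solution $\xi(\tau)\in X_n$, together with an initial $Z(0)$, determines data $z(\tau)=(\xi(\tau),\dot\xi(\tau),Z(\tau))$ by the linearized flow:
\begin{equation}\label{flow}Z=\dot QQ^{-1},\qquad\ddot Q=-V''(\xi(\tau))\,Q,\qquad Q(0)=1,\quad\dot Q(0)=Z(0).\end{equation}
Throughout, $\eps$ is sufficiently small. Constants $C,c>0$ may depend on $n$, $g$, the cutoffs, a compact set of data and a fixed interval of $\tau$. They never depend on $\eps$ or $t$.

\subsection{Overview}

\begin{theorem}\label{axioms} For each real $g\ne0$, the functional $\underline W$ of Section \ref{sec-vev} satisfies A1--A6. The two-point function is that of the free field, the vacuum is unique, and $\underline W$ tends to the free field functional as $g\to0$.\end{theorem}

The main result is the correspondence in this UQFT.

\begin{theorem}\label{main} Let $n\ge2$.
\begin{enumerate}
\item[(a)] For all data $z,z'$ and all real $t$,
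\[\big|\langle z'|e^{-iHt}|z\rangle-e^{-int}\langle\psi_{z'},e^{-iH_St}\psi_z\rangle\big|\le C(\eps^{1/2}+\eps^5|t|).\]
\item[(b)] Let $\xi(\tau)\in X_n$ be any collision-free solution of Newton's equation on any finite interval $[0,\tau_1]$. There are real phases $\theta(\tau)$ such that, uniformly on the interval and with $t=\eps^{-3}\tau$,
\[\big\|e^{-iHt}|z(0)\rangle-e^{i\theta(\tau)}|z(\tau)\rangle\big\|\le C\eps^{1/2},\qquad\big|\langle z(\tau)|e^{-iHt}|z(0)\rangle\big|^2\ge1-C\eps.\]
\item[(c)] In the setting of (b), fix $\tau$ and a datum $z'=(\xi',v',Z')$. If $(\xi',v')$ is a relabeling of $(\xi(\tau),\dot\xi(\tau))$, the likelihood $|\langle z'|e^{-iHt}|z(0)\rangle|^2$ has a positive limit as $\eps\to0$. Otherwise it is $O(\eps)$.
\end{enumerate}\end{theorem}

Part (b) is the correspondence sought in [\ref{J16}]. By (c), the VEV determine the trajectory, and hence the force and its strength, whatever the shape of the final packet. Part (a) remains informative for $o(\eps^{-2})$ periods.

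The last theorem explains why new VEV are needed. A {\em mass shell UQFT} is one whose scalar product of $n$-argument labels is a continuous form in their restrictions $f^\circ\in{\cal S}({\bf R}^{3n})$ to $E_j=\omega(\bp_j)$. The theories of [\ref{J16},\ref{J12},\ref{J15}] are of this kind. A family of labels $s_\eps$ has {\em velocities} $v\in{\bf R}^{3n}$ if, for some $\kappa>0$, some $v_\eps\to v$ and every multi-index $\alpha$,
\begin{equation}\label{vel}|\partial^\alpha s^\circ_\eps(\bp)|\le C_\alpha\eps^{-N_\alpha}\exp\big(-\eps^{-\kappa}|\bp/\eps-v_\eps|^2\big).\end{equation}
This covers (\ref{label}). It also covers the packets of [\ref{J16}] at times $O(\eps^{-3})$, for any widths $\eps^{-1-\kappa}\le L_0\le\eps^{-2}$. The family is {\em nondegenerate} if its Hilbert space norm is at least $\eps^N$ for some $N$.

\begin{theorem}\label{nogo} In a mass shell UQFT, let $s_\eps,s'_\eps$ be nondegenerate families with velocities $v,v'$ and a common exponent $\kappa$. If $|v|\ne|v'|$, then
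\[\sup_t\frac{|\langle s'_\eps,e^{-iHt}s_\eps\rangle|}{\|s'_\eps\|\,\|s_\eps\|}\le C\exp(-c\,\eps^{-\kappa}).\]\end{theorem}

Theorem \ref{nogo} is proved in Section 2, Theorem \ref{axioms} in Section 3, and Theorem \ref{main} in Section 4.

\subsection{The Wightman functions}\label{sec-vev}

Let ${\bf H}$ be the hyperboloid of four-velocities $u=(u_0,\bu)$, with measure $d\bu/2u_0$. Let $B_u$ be the pure boost taking $(1,{\bf 0})$ to $u$. Suppose a Hilbert space $\mathfrak h$ carries a unitary representation $D$ of $SO(3)$ and a self-adjoint operator $M$ commuting with $D$. Then
\begin{equation}\label{rep}(U(a,\Lambda)\psi)(u)=e^{iM\,ua}\,D(B_u^{-1}\Lambda B_{\Lambda^{-1}u})\,\psi(\Lambda^{-1}u)\end{equation}
is a unitary representation of the Poincar\'e group on $L^2({\bf H};\mathfrak h)$. The spin $J$ is defined by the Casimir operator $J(J+1)$ of $D$.

Call the representation {\em massive} if $M\ge1$. Its Casimir operators are then $P^2=M^2$ and the Pauli--Lubanski invariant ${\cal C}=M^2J(J+1)$. Consequently, bounded functions of $M$ and $J$ commute with intertwining maps. Direct sums and subrepresentations of massive representations are massive. So is a tensor product [\ref{KP91}]: it has the form (\ref{rep}) with
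\begin{equation}\label{tensor}\mathfrak h=L^2({\bf R}^3,d\bK)\otimes\mathfrak h_1\otimes\mathfrak h_2,\qquad M=\sqrt{M_1^2+\bK^2}+\sqrt{M_2^2+\bK^2}.\end{equation}
Here $D$ rotates all three factors, and the second constituent has energy-momentum $B_u(\sqrt{M_2^2+\bK^2},\bK)$.

{\bf Rest frame maps.} Let ${\cal K}_1=L^2({\bf H})$, with $M=1$, and put $\Theta_1f(u)=\tilde f(u)$. For $n\ge2$, let $\mathfrak h=L^2(X_n)$, realized as functions of the relative momenta $k=(\bk_1,\ldots,\bk_n)$, with the natural $D$. Put
\[M=n+h_n,\qquad h_n=-\tfrac12\Delta_{X_n}+V.\]
By Kato's theorem, $h_n$ is self-adjoint on the Sobolev space $H^2$, with core $C_c^\infty$ [\ref{RS}]. Let ${\cal L}_n=L^2({\bf H};L^2(X_n))$. Let ${\cal K}_n\subset{\cal L}_n$ be the subspace of symmetric functions with $|h_n|\le\frac12$. It is a massive representation.

Fix a smooth $\eta$ with values in $[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Let $\sigma$ be the indicator function of $\max_j|\bk_j|\le\frac14$. For $f\in{\cal S}({\bf R}^{4n})$, define $F_f(u,\mu)\in L^2(X_n)$ by
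\begin{equation}\label{F}F_f(u,\mu)(k)=\eta(\mu-n)\,\sigma(k)\,\tilde f(p_1,\ldots,p_n),\qquad p_j=B_u(\mu/n,\bk_j).\end{equation}
Note that $\sum_jp_j=\mu u$. With $\Pi_\mu$ the spectral projection for $M\le\mu$, set
\begin{equation}\label{theta}\Theta_nf(u)=\Sym\int d\Pi_\mu\,F_f(u,\mu):=-\,\Sym\int d\mu\;\Pi_\mu\,\partial_\mu F_f(u,\mu).\end{equation}
This evaluates the invariant mass of the label at the interacting mass operator.

{\bf The recursion.} Let ${\cal F}$ be the symmetric Fock space over $\bigoplus_n{\cal K}_n$, with vacuum $\Omega$. Its commutative product $\vee$ is defined by $\psi_1\vee\cdots\vee\psi_l=a^*(\psi_1)\cdots a^*(\psi_l)\Omega$. Give ${\cal K}_n$ degree $n$, and let ${\cal F}_n$ be the subspace of total degree $n$. For $n\ge1$ it is massive. The product is a bounded intertwining map ${\cal F}_n\otimes{\cal F}_{n'}\to{\cal F}_{n+n'}$.

In any massive representation, let $\chi_n$ be the spectral projection for the window
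\begin{equation}\label{window}|M-n|\,(1+J)\le\delta,\qquad\delta=\tfrac14\min(g^2,1).\end{equation}
The orbits of Section 1.2 have $|M-n|\lesssim\eps^2$ and $J\lesssim\eps^{-1}$, so they lie deep inside the window. Separating two clusters sends $J$ to infinity while $M$ stays finite.

For a product $f=f_1\otimes\cdots\otimes f_n$ and a set of indices $I$, write $f_I=\bigotimes_{j\in I}f_j$. Put $\Psi_0=\Omega$ and $\Psi_1=\Psi^C_1=\Theta_1$. For $n\ge2$ define
\begin{equation}\label{rec}\Psi^D_nf=\sum_\pi\bigvee_{I\in\pi}\Psi^C_{|I|}f_I,\qquad\Psi^C_n=\chi_n(\Theta_n-\Psi^D_n),\end{equation}
where $\pi$ runs over the partitions of $\{1,\ldots,n\}$ with at least two blocks. Finally, put
\begin{equation}\label{psi}\Psi_n=\Psi^D_n+\Psi^C_n=\chi_n\Theta_n+(1-\chi_n)\Psi^D_n.\end{equation}
The subscript is dropped when the argument determines it.

{\bf The VEV.} Let $w(f_1,f_2)=\langle\Theta_1\bar f_1,\Theta_1f_2\rangle$ be the free two-point function. For $f=f_1\otimes\cdots\otimes f_N$, define
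\begin{equation}\label{W}G(f)=\sum_{I}\langle\Psi\bar f_I,\Psi f_{I^c}\rangle,\qquad W_N(f)=\sum_{\cal P}G(f_{\hat{\cal P}})\prod_{(j<l)\in{\cal P}}\big(-w(f_l,f_j)\big).\end{equation}
The first sum is over all subsets of $\{1,\ldots,N\}$. The second is over all collections ${\cal P}$ of disjoint pairs, including the empty collection, and $\hat{\cal P}$ is the set of unpaired indices. The arguments of $w$ are in reversed order.

\section{Packets and classical trajectories}

\subsection{Packets in ordinary quantum mechanics}

The first lemma is Hagedorn's estimate [\ref{hag}]. The short argument is included because $V$ is singular.

\begin{lemma}\label{semi} In the setting of Theorem \ref{main}(b), there are real phases $\theta_0(\tau)$ with
\[\big\|e^{-iH_S\tau/\eps^3}\varphi_{z(0)}-e^{i\theta_0(\tau)}\varphi_{z(\tau)}\big\|\le C\eps^{1/2}.\]
Moreover, for every datum, $\|V\varphi_z\|\le C\eps^2$ and $\|\Sym\varphi_z\|^2=1/n!+O(e^{-c/\eps})$.\end{lemma}

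In the variables $y=\eps^2\bx$ and $\tau=\eps^3t$, the Schr\"odinger equation is $i\eps\,\partial_\tau\varphi=(-\frac12\eps^2\Delta_y+V(y))\varphi$. Let $V_\tau$ be the second order Taylor polynomial of $V$ at $\xi(\tau)$. It is known [\ref{heller},\ref{hag}] that $Q$ in (\ref{flow}) is invertible, that $Z(\tau)$ is symmetric with positive imaginary part, and that $\varphi_{z(\tau)}$ times a phase solves the equation with $V_\tau$ in place of $V$. The block form of $Z$ persists because $V''$ annihilates $X_n^\perp$. Gaussians lie in $H^2$, so Duhamel's formula bounds the error by
\[\eps^{-1}\int_0^{\tau_1}d\tau\;\|(V-V_\tau)\varphi_{z(\tau)}\|.\]

Choose $d>0$ smaller than the distance from the trajectory to the collision set. For $|y-\xi(\tau)|\le d$, one has $|V-V_\tau|\le C|y-\xi(\tau)|^3$, which contributes $C\eps^{3/2}$ to the norm. Outside this ball the packet is bounded by $Ce^{-c/\eps}e^{-|y-\xi(\tau)|^2}$. That region contributes $O(e^{-c/\eps})$, since $1/|y_j-y_l|$ is locally square integrable. This proves the first bound.

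The same splitting, with $V(\bx)=\eps^2V(y)$, gives the second. Two packets with different centers $(\xi,v)$ have overlap $O(e^{-c/\eps})$, as is seen from their position or momentum densities. Applied to the permutations of $\varphi_z$, this gives the third. \qed

\subsection{Packets on the mass shells}

To prove Theorem \ref{nogo}, note that in a mass shell UQFT $e^{-iHt}$ multiplies $f^\circ$ by $e^{-itH_0}$, where $H_0=\sum_j\omega(\bp_j)$. By Fourier integration and continuity, a smooth compactly supported function of $H$ multiplies $f^\circ$ by the same function of $H_0$.

Choose such functions $\gamma,\gamma'$ with values in $[0,1]$ and disjoint supports, equal to $1$ near $|v|^2/2$ and $|v'|^2/2$ respectively. Evaluate both at $\eps^{-2}(H-n)$. Now $\eps^{-2}(H_0-n)\to|q|^2/2$ uniformly for bounded $q=\bp/\eps$. Hence $(1-\gamma)s^\circ_\eps$ vanishes on a ball $|q-v_\eps|\le d$, with $d>0$ independent of $\eps$. By (\ref{vel}), each of its Schwartz norms is $O(\exp(-c\eps^{-\kappa}))$, and by continuity so is $\|(1-\gamma)s_\eps\|$. The same holds for the primed family. Since $\gamma'\gamma=0$,
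\[|\langle s'_\eps,e^{-iHt}s_\eps\rangle|\le\|s'_\eps\|\,\|(1-\gamma)s_\eps\|+\|(1-\gamma')s'_\eps\|\,\|s_\eps\|\]
for every $t$. Division by the norms and nondegeneracy complete the proof. \qed

Nondegeneracy holds whenever the terms added to the free scalar product are nonnegative, as in the two-particle sector of [\ref{J16}]. The kinetic energy of a Newtonian solution has derivative $-\dot\xi\cdot\nabla V$, which is nonzero for an open dense set of initial conditions. For all of these, the mass shell correspondence fails at every sufficiently small fixed $\tau>0$.

This identifies a gap in Lemma 1 of [\ref{J16}]. That argument replaces $\ddot\xi_k\cdot\xi_k$ by $\ddot\xi_k\cdot\bx$ inside a phase. The factor treated there as $1$ is the one that delivers the Newtonian impulse.

Among two-body orbits, only circles have constant kinetic energy. For a circle of diameter $r$ traversed through an angle $\theta>0$, Section 4.1 of [\ref{J16}] obtains the amplitude
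\[{\cal I}=\frac{e^{-a_0b_--a_1(1-\cos\theta)}+e^{-a_0b_+-a_1(1+\cos\theta)}+c_Re^{-a_0(2+\theta^2/2)}}{1+e^{-2a_0-2a_1}+c_Re^{-2a_0}}.\]
Here $a_0=r^2/8L_0^2$, $a_1,c_R\ge0$, and $b_\pm=\frac12(\theta\pm\sin\theta)^2+\frac12(1\pm\cos\theta)^2$. Since $db_\pm/d\theta=\theta(1\pm\cos\theta)$, one has $b_->0$ and $b_+\ge2$. Therefore
\[{\cal I}\le e^{-a_0b_-}+e^{-2a_0}+e^{-a_0\theta^2/2}.\]
By that formula, the circular amplitude at a fixed angle also vanishes as $r/L_0\to\infty$, for every coupling.

\section{Scalar products of the constructed UQFT}

\subsection{Rest frame contributions}

Let $\Sigma=\{p:E>0,\ p^2\ge\frac12\}$. Write $f^{(a)}$ for $f$ with its $j$th argument translated by $a_j$. Call a linear map $\Xi:{\cal S}({\bf R}^{4n})\to{\cal F}_n$ {\em admissible} if it has four properties:
\begin{enumerate}
\item it is symmetric in the $n$ arguments;
\item it is Poincar\'e covariant;
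\item its momentum space support lies in $\Sigma^n$;
\item $\|\Xi f^{(a)}\|\le C\|\tilde f\|_r$ for some $C$ and $r$, uniformly in $a_1,\ldots,a_n$.
\end{enumerate}

\begin{lemma}\label{adm} The maps $\Theta_n$, $\Psi^D_n$, $\Psi^C_n$ and $\Psi_n$ are admissible.\end{lemma}

The case of $\Theta_1$ is immediate, so let $n\ge2$. On the support of (\ref{F}), $\mu/n\ge\frac34$ and $|\bk_j|\le\frac14$, so $p_j\in\Sigma$. There $\sum_jE_j=\mu u_0\ge u_0$ and $\partial_\mu p_j=u/n$. Hence
\begin{equation}\label{dom}\int d\mu\;\|\partial_\mu F_f(u,\mu)\|\le C\|\tilde f\|_3\,u_0^{-2},\end{equation}
and the right side is square integrable on ${\bf H}$.

For a smooth compactly supported scalar function $b$ and a fixed vector $\phi$, definition (\ref{theta}) gives $\int d\Pi_\mu\,b(\mu)\phi=b(M)\phi$. Sums of such functions of $\mu$ are dense for the norm in (\ref{dom}). It follows that, for any bounded smooth $b$,
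\begin{equation}\label{rule}\int d\Pi_\mu\,b(\mu)F_f(u,\mu)=b(M)\int d\Pi_\mu\,F_f(u,\mu).\end{equation}
Taking $b=1$ on the support of $\eta(\mu-n)$ shows that $\Theta_nf\in{\cal K}_n$.

Let $\ba_{j,u}$ be the spatial part of $B_u^{-1}a_j$, and let $\bar a=n^{-1}\sum_ja_j$. Then $\sum_jp_ja_j=\mu\,u\bar a-\sum_j\bk_j\cdot\ba_{j,u}$, and (\ref{rule}) gives
\begin{equation}\label{trans}\Theta_nf^{(a)}(u)=-e^{iM\,u\bar a}\,\Sym\int d\mu\;\Pi_\mu\,e^{-i\sum_j\bk_j\cdot\ba_{j,u}}\,\partial_\mu F_f(u,\mu).\end{equation}
With (\ref{dom}), this proves the uniform bound. For equal $a_j$ it proves translation covariance, because $\sum_j\bk_j=0$. Lorentz covariance follows from
\[\Lambda^{-1}B_u(\mu/n,\bk)=B_{\Lambda^{-1}u}(\mu/n,R^{-1}\bk),\qquad R=B_u^{-1}\Lambda B_{\Lambda^{-1}u},\]
since rotations commute with $\sigma$, $\Pi_\mu$ and $\Sym$. A permutation of the arguments permutes the $\bk_j$. It commutes with $\Pi_\mu$ and is absorbed by $\Sym$.

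The other maps are treated by induction. The operators $\vee$ and $\chi_n$ are bounded and intertwining, so (\ref{rec}) preserves the four properties on product functions, with a bound $C\prod_j\|\tilde f_j\|_r$. Expansion in Hermite functions extends any such multilinear bound to a bound $C'\|\tilde f\|_{r'}$ on ${\cal S}({\bf R}^{4n})$, where $C'$ and $r'$ depend only on $C$, $r$ and $n$. \qed

\subsection{Connected contributions}

The next lemma is the reason for the form of the window.

\begin{lemma}\label{escape} Let $\mathfrak h$, $D$ and $M$ be as in (\ref{rep}). Let $\bK$ be a vector operator on $\mathfrak h$ with commuting self-adjoint components and absolutely continuous joint spectrum. For $\ba\ne0$ put $T_\lambda=e^{-i\lambda\ba\cdot\bK}$. Suppose that, as $\lambda\to\infty$, $T_\lambda^*MT_\lambda$ converges in the strong resolvent sense to an operator $M_\infty$ without eigenvalues. Then $\chi_nT_\lambda\to0$ strongly.\end{lemma}

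For $d>0$, choose a continuous $\gamma$ with values in $[0,1]$, equal to $1$ on $[n-d,n+d]$ and zero outside $[n-2d,n+2d]$. By (\ref{window}),
\[\|\chi_nT_\lambda\phi\|^2\le\|\gamma(M)T_\lambda\phi\|^2+\|1_{J\le\delta/d}\,T_\lambda\phi\|^2.\]
The spin projection equals $\int dR\,b(R)D(R)$, where $b$ is a finite linear combination of characters. The last term is therefore
\[\int dR\;b(R)\,\langle\phi,e^{i\lambda(\ba-R\ba)\cdot\bK}D(R)\phi\rangle.\]
For almost every $R$, $R\ba\ne\ba$. This term tends to zero by the Riemann--Lebesgue lemma and dominated convergence. The first term tends to $\|\gamma(M_\infty)\phi\|^2$ [\ref{RS}], which vanishes as $d\to0$. \qed

\begin{lemma}\label{cluster} Let $f$ be a product function, $I$ a nonempty proper subset of its $n$ indices, and $a$ a spacelike vector. Let $f^\lambda$ be $f$ with the arguments in $I$ translated by $\lambda a$. As $\lambda\to\infty$,
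\[\Psi^C_nf^\lambda\to0,\qquad\Psi_nf^\lambda-\Psi f_{I^c}\vee U(\lambda a)\Psi f_I\to0.\]\end{lemma}

The spatial part $\ba_u$ of $B_u^{-1}a$ is nonzero for every $u$. Use induction on $n$. In $\Psi_n^Df^\lambda$, a partition with a block that meets both $I$ and $I^c$ contributes a vanishing amount, by the induction hypothesis and Lemma \ref{adm}. The remaining partitions sum to $\Psi f_{I^c}\vee U(\lambda a)\Psi f_I$. By (\ref{rec}), it suffices to show that $\chi_n$ applied to this vector, and to $\Theta_nf^\lambda$, tends to zero.

For the first vector, $\chi_n$ commutes with $\vee$, so one may work in the tensor product (\ref{tensor}). In the fiber over $u$, the translation of the second constituent is
\[e^{i\lambda(ua)\sqrt{M_2^2+\bK^2}}\;e^{-i\lambda\ba_u\cdot\bK}.\]
The first factor commutes with $\chi_n$. The mass commutes with $\bK$, and it has no eigenvalues because it is strictly increasing in $|\bK|$. Lemma \ref{escape} applies in each fiber, and dominated convergence in $u$ gives the claim.

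For the second vector, take $\bK=\sum_{j\in I}\bk_j$ on $L^2(X_n)$. Conjugation by $e^{-i\lambda\ba_u\cdot\bK}$ displaces the singularities of the potentials between $I$ and $I^c$ by $\lambda\ba_u$. These potentials then tend to zero on the common core $C_c^\infty$, which implies strong resolvent convergence [\ref{RS}]. The limit is the sum of a positive multiple of $\bK^2$ and an operator on the internal variables of the two groups. It has no eigenvalues. In (\ref{trans}), $\chi_n$ commutes with $e^{iM\,u\bar a}$, $\Sym$ and $\Pi_\mu$. Lemma \ref{escape} shows that the resulting integrand tends to zero for each $(u,\mu)$, and (\ref{dom}) supplies the domination. \qed

\subsection{Positivity, locality and cluster decomposition}

Theorem \ref{axioms} can now be proved. By Lemma \ref{adm}, (\ref{W}) defines invariant tempered distributions, bounded uniformly under independent translations of their arguments. This gives A1 and A2. Also $W_1=0$, and
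\[W_2(f_1\otimes f_2)=w(f_1,f_2)+w(f_2,f_1)-w(f_2,f_1)=w(f_1,f_2).\]

{\em Positivity and spectrum.} Let $\underline f,\underline f'\in{\cal B}$. In $\underline f^*\times\underline f'$, the starred arguments precede the others. Its Fourier transform vanishes near any point where a starred momentum is in $\Sigma$, or an unstarred momentum is in $-\Sigma$. A reversed contraction of $j<l$ is supported at $p_l\in-\Sigma$, $p_j\in\Sigma$. It would require $l$ to be starred and $j$ unstarred, which is impossible. So only ${\cal P}=\emptyset$ contributes.

The term of $G$ labeled by $I$ is supported where $p_j\in-\Sigma$ for $j\in I$, and $p_j\in\Sigma$ otherwise. Thus $I$ must be the set of starred arguments. Different degrees are orthogonal, and therefore
\begin{equation}\label{scalar}\underline W(\underline f^*\times\underline f')=\sum_n\langle\Psi_nf_n,\Psi_nf'_n\rangle.\end{equation}
This proves A3 and A5, and identifies ${\cal H}$ with an invariant subspace of ${\cal F}$. The vacuum is unique because $M\ge1$ on $\Omega^\perp$.

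{\em Locality.} $G$ is totally symmetric. An exchange of adjacent arguments $x_j,x_{j+1}$ therefore changes only the terms of (\ref{W}) in which these two are paired. The change is
\[\big(w(x_j,x_{j+1})-w(x_{j+1},x_j)\big)\,W_{N-2}.\]
The first factor is the Pauli--Jordan commutator, which vanishes at spacelike separation. This is A4.

{\em Cluster decomposition.} By the uniform bounds, it suffices to treat product functions. On $\bigoplus_n{\cal K}_n$, $U(\lambda a)=e^{i\lambda M\,ua}$ tends weakly to zero, by the Riemann--Lebesgue lemma in $u$. For vectors of finite degree it follows that
\[\langle\psi_1\vee U(\lambda a)\psi_2,\ \psi_3\vee U(\lambda a)\psi_4\rangle\to\langle\psi_1,\psi_3\rangle\langle\psi_2,\psi_4\rangle.\]
Indeed, for monomials the scalar product is a permanent whose cross terms vanish, and the general case follows from boundedness of $\vee$. With Lemma \ref{cluster}, each term of $G$ factorizes in the limit, and hence so does $G$. Contractions $w$ between the two groups tend to zero. The sum over ${\cal P}$ then factorizes, which is A6.

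{\em The free limit.} As $g\to0$, $h_n$ converges in the strong resolvent sense to the kinetic energy, which has no eigenvalues. Also $\delta\to0$. So $\chi_n\to0$ strongly on $L^2(X_n)$, and $\chi_n\Theta_nf\to0$ by (\ref{dom}). Likewise $\chi_n\to0$ strongly on the free $n$-particle space, $n\ge2$. By induction, $\Psi^C_nf\to0$ for $n\ge2$. Then $G$ tends to the Gaussian functional with covariance $w(f_1,f_2)+w(f_2,f_1)$, and (\ref{W}) tends to the free field functional. \qed

\section{The classical trajectories of the constructed UQFT}

\subsection{Two body bound states}

\begin{lemma}\label{balmer} Let $0<g\le1$. In the subspace ${\cal H}_2$ labeled by two-argument functions, the mass spectrum below $2$ consists exactly of the eigenvalues
\[M_\nu=2-\frac{g^2}{4\nu^2},\qquad\nu=1,2,\ldots\]
At $M_\nu$, each even spin $J\le\nu-1$ occurs once.\end{lemma}

One has ${\cal H}_2\subset{\cal K}_2\oplus({\cal K}_1\vee{\cal K}_1)$, and $M\ge2$ on the second summand. The operator $h_2$ is the Coulomb Hamiltonian with reduced mass $\frac12$. The listed representations are therefore the only candidates, with odd spins removed by symmetry. Each lies in the window, because $g^2(1+J)/4\nu^2\le g^2/4=\delta$.

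By (\ref{psi}) and (\ref{theta}), the component of $\Psi_2f$ in one of these representations is the projection of $F_f(u,M_\nu)$ on the corresponding eigenfunctions. These are real analytic in momentum, so they do not vanish identically where $\sigma=1$. At fixed $\mu$, the map $(u,k)\mapsto(p_1,p_2)$ is an embedding, and $\eta(M_\nu-2)=1$. Hence the component is nonzero for some $f\in{\cal B}$. Since ${\cal H}_2$ is invariant and the representation is irreducible and occurs once, ${\cal H}_2$ contains all of it. \qed

\subsection{Scalar products of packets}

The first estimate shows that the packets lie in the window.

\begin{lemma}\label{inside} For every $N$, $\|\Psi_ns_z-\Theta_ns_z\|\le C_N\eps^N$.\end{lemma}

The difference is $(1-\chi_n)\Xi s_z$, where $\Xi=\Psi^D_n-\Theta_n$ is admissible. By translation covariance and (\ref{label}), $\Xi s_z$ has spectral support in $|M^2-n^2|\le\eps^{3/2}$, and so in $|M-n|\le\eps^{3/2}$. On this set, outside the window, $1+J>\delta\eps^{-3/2}$ and thus ${\cal C}\ge c\,\eps^{-3}$. Covariance and continuity let ${\cal C}$ act on the label as a differential operator. Consequently
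\begin{equation}\label{cheb}\|(1-\chi_n)\Xi s_z\|\le C_N\eps^{3N}\|{\cal C}^N\Xi s_z\|\le C_N\eps^{3N}\|{\cal C}^N\tilde s_z\|_r,\end{equation}
with $r$ independent of $N$.

On labels, each component of the Pauli--Lubanski vector is a sum of terms $\pm i\,p_l^\alpha p_j^{\alpha'}\partial/\partial p_j^{\alpha''}$, with distinct spacetime indices $\alpha,\alpha',\alpha''$. At least one of $\alpha,\alpha'$ is spatial. In the variables $(E,q)$, with $\bp=\eps q$, no negative power of $\eps$ therefore appears. So ${\cal C}^N$ is a differential operator of order $2N$, whose coefficients are polynomials in $(E,q)$ bounded uniformly in $\eps$. It commutes with the invariant factor $\zeta$ in (\ref{label}).

By (\ref{phat}), each $q$ derivative costs at most $\eps^{-1}$ times a polynomial in $q$. Each of the $r$ further derivatives in the Schwartz norm costs at most $\eps^{-2}$ times a polynomial. The Gaussian absorbs the polynomials, since $0\le E_j\le C(1+|q|)$ on the support. Hence
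\[\|{\cal C}^N\tilde s_z\|_r\le C_N\,\eps^{-2N-2r-9n/4}.\]
Then (\ref{cheb}) is $O(\eps^{N-2r-9n/4})$, and $N$ is arbitrary. \qed

To compare with ordinary quantum mechanics, define $\iota:L^2({\bf R}^{3n})\to{\cal L}_n$ by
\[\iota\varphi(u,k)=\sqrt{u_0}\;\Sym\hat\varphi(\bu+\bk_1,\ldots,\bu+\bk_n).\]
Since $d\bp=n^{3/2}d\bu\,dk$,
\begin{equation}\label{iota}\langle\iota\varphi',\iota\varphi\rangle=\tfrac12n^{-3/2}\langle\Sym\varphi',\Sym\varphi\rangle,\qquad\iota H_S=\big(h_n+\tfrac12n\bu^2\big)\iota.\end{equation}

\begin{lemma}\label{compare} For all real $t$,
\[\big\|e^{-iHt}\Theta_ns_z-e^{-int}\,\iota\,e^{-iH_St}\varphi_z\big\|\le C(\eps^{1/2}+\eps^5|t|).\]\end{lemma}

The block form of $Z$ gives a factorization $\hat\varphi_z(\bu+\bk_1,\ldots,\bu+\bk_n)=\Phi(\bu)\phi(k)$. Here $\phi$ is a unit Gaussian on $X_n$, and $\Phi$ is a centered Gaussian of width $\sim\eps^{3/2}$. From (\ref{phat}) and Lemma \ref{semi},
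\begin{equation}\label{mom}\big\||k|\phi\big\|\le C\eps,\qquad\big\||k|\,|\nabla\phi|\big\|\le C\eps^{-1},\qquad\|h_n\phi\|\le C\eps^2.\end{equation}
For $|\mu-n|\le\frac12$, both $\Phi(\mu\bu/n)$ and its $\mu$ derivative are bounded by a function
\[\rho(\bu)=C\eps^{-9/4}e^{-c\bu^2/\eps^3},\qquad\int d\bu\;\rho^2\,|\bu|^{2l}\le C_l\,\eps^{3l}.\]

The spatial part of $p_j$ in (\ref{F}) is $\mu\bu/n+A_u\bk_j$, where $A_u$ stretches the component along $\bu$ by the factor $u_0$. On the support of (\ref{F}), $\beta(E_j)=1$ and $P^2=\mu^2$. The dependence on $\mu$ thus factors out, and (\ref{theta}) becomes
\[\Theta_ns_z(u)=\Sym\,b_u(M)\,[\sigma\cdot(\phi\circ A_u)],\]
where
\[b_u(\mu)=\eta(\mu-n)\,\zeta\big(\eps^{-3/2}(\mu^2-n^2)\big)\,\Phi(\mu\bu/n).\]
One has $b_u(n)=\Phi(\bu)$, $|b_u|\le\rho$ and $|db_u/d\mu|\le C\eps^{-3/2}\rho$. The spectral theorem and (\ref{mom}) give
\[\|(b_u(M)-\Phi(\bu))\phi\|\le C\eps^{-3/2}\rho\,\|h_n\phi\|\le C\eps^{1/2}\rho.\]

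Next, differentiate $\phi\circ A_u$ with respect to the logarithm of the stretch factor. A stretch by a factor at least $1$ does not increase the $L^2$ norm of the composed function. Hence
\[\|\phi\circ A_u-\phi\|\le\log u_0\;\big\||k|\,|\nabla\phi|\big\|\le C\eps^{-1}\bu^2.\]
Also $\|(1-\sigma)\phi\|\le4\||k|\phi\|\le C\eps$ and $\sqrt{u_0}-1\le\bu^2$. Together these give
\[\|\Theta_ns_z(u)-\iota\varphi_z(u)\|\le C\rho(\bu)\,(\eps^{1/2}+\eps^{-1}\bu^2).\]
Integration over ${\bf H}$ yields $\|\Theta_ns_z-\iota\varphi_z\|\le C\eps^{1/2}$, which is the case $t=0$.

On ${\cal L}_n$, $H=(n+h_n)u_0$ commutes with $H'=n+h_n+\frac12n\bu^2$, and $|H-H'|\le|h_n|\bu^2+n\bu^4$. By (\ref{mom}) and the moments of $\rho$,
\[\|(e^{-iHt}-e^{-iH't})\,\iota\varphi_z\|\le|t|\,\|(H-H')\,\iota\varphi_z\|\le C\eps^5|t|.\]
By (\ref{iota}), $e^{-iH't}\iota=e^{-int}\iota\,e^{-iH_St}$. This proves the lemma. \qed

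\subsection{Newton's equations}

Theorem \ref{main} follows by combining the lemmas. By (\ref{scalar}), $|z\rangle=\Psi_ns_z/\|\Psi_ns_z\|$. Lemmas \ref{semi}, \ref{inside} and \ref{compare}, with (\ref{iota}), give
\[\|\Psi_ns_z\|^2=\frac1{2n^{3/2}\,n!}+O(\eps^{1/2}).\]
The labels are thus nondegenerate, and normalization changes the error bounds only by constant factors.

For (a), replace $\Psi_n$ by $\Theta_n$ in both states, using Lemma \ref{inside}. Apply Lemma \ref{compare} at time $t$ to $z$, and at time $0$ to $z'$. Then use (\ref{iota}).

For (b), the data $z(\tau)$ form a compact set, and $\eps^5t\le\eps^2\tau_1$. Put $\theta=\theta_0-nt$. Lemma \ref{compare}, then Lemma \ref{semi}, then Lemma \ref{compare} at time $0$, give
\begin{align*}e^{-iHt}\Theta_ns_{z(0)}&=e^{-int}\iota\,e^{-iH_St}\varphi_{z(0)}+O(\eps^{1/2})\\&=e^{i\theta}\iota\varphi_{z(\tau)}+O(\eps^{1/2})\\&=e^{i\theta}\Theta_ns_{z(\tau)}+O(\eps^{1/2}).\end{align*}
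Lemma \ref{inside} and normalization yield the first inequality. Two unit vectors at distance $d$ have squared overlap at least $1-d^2$, which yields the second.

For (c), part (a) and Lemma \ref{semi} show that the amplitude has modulus $|\langle\psi_{z'},\psi_{z(\tau)}\rangle|+O(\eps^{1/2})$. If no permutation matches the two centers, the overlap is $O(e^{-c/\eps})$, and the likelihood is $O(\eps)$. Otherwise exactly one permutation matches them, because the positions are distinct. Its contribution is the overlap of two unit Gaussians with a common center. The modulus of that overlap is nonzero and independent of $\eps$. \qed

\section{Discussion}

The UQFT axioms, together with cluster decomposition, admit a Newtonian classical limit for all particle numbers at once. For each $g$ there is one set of VEV, and the limit is reached by enlarging the orbits. In ordinary units, the likelihood of the Newtonian trajectory differs from $1$ by $O(\sqrt{\lambda_c/r})$, where $\lambda_c$ is the Compton wavelength. The result covers bound orbits, scattering orbits and chaotic $n$-body solutions, on any finite interval without collision. It needs neither a coplanar propagation bound nor a tuned law for the initial packet width.

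The result does not vindicate the particular VEV of [\ref{J16}]. On the mass shells, the conserved Hamiltonian is the kinetic energy, so there is no room for an exchange with potential energy. In (\ref{F}), that exchange is carried by the individual momenta, which leave the shells.

The $1/r$ potential is an input to the VEV, and the axioms do not single it out. The proof of Theorem \ref{axioms} applies equally, for example, to a Yukawa potential. The window and the cutoffs are also choices, and the relativistic corrections of this model are not claimed to be those of gravitation or electrodynamics. The constants in Theorem \ref{main}(b) depend on the length of the interval, and plane wave cross sections are not treated. As in other UQFT, no Hermitian field operators are constructed, so this is not an interacting solution of the original Wightman axioms.

\section*{References}
\begin{enumerate}
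\item\label{schr} E.~Schr\"odinger, {\em Naturwissenschaften}, Vol.~14, 1926, p.~664.
\item\label{ehr} P.~Ehrenfest, {\em Z.~Physik}, Vol.~45, 1927, p.~455.
\item\label{J16} G.E.~Johnson, ``Classical approximations of relativistic quantum physics'', 2016, arXiv:1604.07654.
\item\label{J12} G.E.~Johnson, ``Algebras without Involution and Quantum Field Theories'', 2012, arXiv:1203.2705.
\item\label{J15} G.E.~Johnson, ``Introduction to quantum field theory exhibiting interaction'', 2015, arXiv:1502.07727.
\item\label{J14} G.E.~Johnson, ``Classical limits of unconstrained QFT'', 2014, arXiv:1412.7506.
\item\label{hepp} K.~Hepp, ``The classical limit for quantum mechanical correlation functions'', {\em Commun.~Math.~Phys.}, Vol.~35, 1974, p.~265.
\item\label{heller} E.J.~Heller, ``Time-dependent approach to semiclassical dynamics'', {\em J.~Chem.~Phys.}, Vol.~62, 1975, p.~1544.
\item\label{hag} G.A.~Hagedorn, ``Semiclassical quantum mechanics I'', {\em Commun.~Math.~Phys.}, Vol.~71, 1980, p.~77.
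\item\label{BT} B.~Bakamjian and L.H.~Thomas, ``Relativistic particle dynamics II'', {\em Phys.~Rev.}, Vol.~92, 1953, p.~1300.
\item\label{KP11} B.D.~Keister and W.N.~Polyzou, ``Model tests of cluster separability in relativistic quantum mechanics'', 2011, arXiv:1109.6575.
\item\label{sok} S.N.~Sokolov, ``Relativistic addition of direct interactions in the point form of dynamics'', {\em Theor.~Math.~Phys.}, Vol.~36, 1978, p.~682.
\item\label{CP} F.~Coester and W.N.~Polyzou, ``Relativistic quantum mechanics of particles with direct interactions'', {\em Phys.~Rev.~D}, Vol.~26, 1982, p.~1348.
\item\label{SP} G.S.~Samad and W.N.~Polyzou, ``Reflection positivity in Euclidean formulations of relativistic quantum mechanics of particles'', 2025, arXiv:2506.20526.
\item\label{AG} S.~Albeverio and H.~Gottschalk, ``Scattering theory for quantum fields with indefinite metric'', arXiv:math-ph/0501031.
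\item\label{KP91} B.D.~Keister and W.N.~Polyzou, ``Relativistic Hamiltonian dynamics in nuclear and particle physics'', {\em Adv.~Nucl.~Phys.}, Vol.~20, 1991, p.~225.
\item\label{RS} M.~Reed and B.~Simon, {\em Methods of Modern Mathematical Physics}, New York, NY: Academic Press. Vol.~I, Theorems VIII.20 and VIII.25; Vol.~II, Theorem X.16.
\end{enumerate}
\end{document}
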